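\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bE}{\mathbb E}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\js}{\langle s\rangle}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Infinite energy 2D gravity water waves]{A short proof of global existence and modified scattering for 2D gravity water waves of infinite energy}
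\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Wang's theorem that the 2D gravity water waves system in infinite depth has global solutions, with sharp decay and modified scattering, for small localized data whose low frequencies are controlled only in $\dot H^{1/5}\times\dot H^{7/10}$. We parametrize the surface by an explicit variant of Wu's coordinate. All coefficients and source terms are then built from absolutely convergent integrals of difference quotients, and one elementary multilinear lemma estimates them. The proof uses no paradifferential calculus, no conformal mapping and no expansion of the Dirichlet--Neumann operator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The gravity water waves system}
An ideal irrotational fluid fills the region $\{y<h(t,x)\}$ of the plane and moves under unit gravity, with zero pressure on its surface. Let $\psi(t,x)$ be the trace of the velocity potential on the surface, and let $G(h)$ be the Dirichlet--Neumann operator, normalized so that $G(h)\psi$ is $(1+h_x^2)^{1/2}$ times the normal velocity. The motion obeys the Zakharov--Craig--Sulem equations
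\begin{equation}\label{ww}
\p_th=G(h)\psi,\qquad 
\p_t\psi=-h-\frac12\psi_x^2+\frac{(G(h)\psi+h_x\psi_x)^2}{2(1+h_x^2)} .
\end{equation}
The generator of their scaling symmetry is, up to constants, $S=t\p_t+2x\p_x$. We write $\Lambda=|\p_x|^{1/2}$.

\subsection{Previous results}
For the local theory we refer to Wu \cite{Wu97}, Alazard--Burq--Zuily \cite{ABZ} and Hunter--Ifrim--Tataru \cite{HIT}. Wu \cite{Wu09} found unknowns and a coordinate in which the equations are cubic, and deduced almost global existence for small localized data. Global existence and modified scattering for finite energy data are due to Ionescu--Pusateri \cite{IP} and Alazard--Delort \cite{AD}. Ifrim--Tataru \cite{IT} gave a shorter proof in holomorphic coordinates, based on the energy estimates of \cite{HIT}.

Wang \cite{Wang} removed the finite energy assumption. His proof combines paralinearization, normal forms, and cubic and quartic energy corrections with time dependent frequency cutoffs. Ai--Ifrim--Tataru \cite{AIT2} then reached $\dot H^{1/4}$ at low frequency, with nearly optimal regularity at high frequency. They use the balanced energy estimates of \cite{AIT1}, a paradifferential normal form, nonlinear vector field Sobolev inequalities and wave packets. Su--Wang \cite{SW} work in Wu's coordinate and obtain global solutions, with uniform Sobolev bounds, under a still weaker low frequency condition. Their theorem is stated with weighted norms of high order and does not address the $\dot H^{1/5}$ bounds considered here.

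\subsection{Infinite energy data}
The energy of \eqref{ww} is comparable to $\|h\|_{L^2}^2+\|\Lambda\psi\|_{L^2}^2$. The theorem below allows both terms to be infinite. For instance, $\widehat{h_0}$ and $\widehat{\Lambda\psi_0}$ may behave like $|\xi|^{-3/5}$ near $\xi=0$.

\subsection{The main result}
Let $\widehat F(\xi)=\int e^{-ix\xi}F\,dx$, and let $P_k$, $k\in\mathbb Z$, be the Littlewood--Paley projections. As in \cite{Wang}, set
\[
\|F\|_{H^{N,b}}=\big\|(|\p_x|^b+|\p_x|^N)F\big\|_{L^2},\qquad 
\|F\|_{W^\gamma}=\sum_{k\in\mathbb Z}(1+2^{\gamma k})\|P_kF\|_{L^\infty},
\]
and let $\mathcal C_0$ be the space of continuous functions that vanish at infinity.

\begin{theorem}[Wang \cite{Wang}]\label{main}
Let $N_0=8$, $N_1=1$, $N_2=61/20$, $p=1/5$ and $p_0\in(0,10^{-10}]$. Suppose that $\psi_0\in\mathcal C_0$ and
\begin{equation}\label{data}
\|h_0\|_{H^{N_0+\frac12,p}}+\|\psi_0\|_{H^{N_0+\frac12,p+\frac12}}
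+\|x\p_xh_0\|_{H^{N_1+\frac12,p}}+\|x\p_x\psi_0\|_{H^{N_1+\frac12,p+\frac12}}\le\eps_0 ,
\end{equation}
with $\eps_0$ small enough. Then \eqref{ww} has a unique global solution with data $(h_0,\psi_0)$, and for $t\ge0$
\begin{gather}
\|h\|_{H^{N_0,p}}+\|\psi\|_{H^{N_0,p+\frac12}}+\|Sh\|_{H^{N_1,p}}+\|S\psi\|_{H^{N_1,p+\frac12}}\lesssim\eps_0(1+t)^{p_0},\label{growth}\\
\|(h,\Lambda\psi)\|_{W^{N_2}}\lesssim\eps_0(1+t)^{-1/2}.\label{decay}
\end{gather}
The solution has modified scattering. That is, put
\[
f=h+i\Lambda\psi,\qquad \mathcal G(t,\xi)=\frac{|\xi|^4}{\pi}\int_0^t|\widehat f(s,\xi)|^2\frac{ds}{1+s}.
\]
There are $p_1\in(0,p_0)$, a function $\omega_\infty$ and a bounded function $f_\infty$ such that, for $t>0$ and $x\ne0$,
\begin{gather}
\Big\||\xi|^{1/4}(1+|\xi|)^{N_2}\big(e^{i\mathcal G}\widehat f-e^{-it|\xi|^{1/2}}\omega_\infty\big)\Big\|_{L^2_\xi}\lesssim\eps_0(1+t)^{-p_1},\label{scat1}\\
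\Big|f(t,x)-\frac{e^{-it^2/(4|x|)}}{\sqrt{1+t}}f_\infty\Big(\frac xt\Big)\exp\Big(-\frac{i|f_\infty(x/t)|^2}{64|x/t|^5}\log(1+t)\Big)\Big|\lesssim\eps_0(1+t)^{-\frac12-p_1}.\label{scat2}
\end{gather}
\end{theorem}

\begin{remark}
Uniqueness holds in the class described in (L3) of Section \ref{sec:boot}. Besides the local theory recalled there, the proof quotes only textbook harmonic analysis and Calder\'on's first commutator estimate. No cubic energy estimate is taken from the literature.
\end{remark}

\subsection{Main difficulties and main ideas}
Three things make the theorem difficult. The system is quasilinear, its quadratic terms decay too slowly, and $Sh$ need not lie in $L^2$. The last point interferes with normal forms, which produce products of an undifferentiated low frequency part of $Sh$ with a high frequency wave.

\subsubsection{The coordinate}
Let $\cH$ be the Cauchy integral operator of the surface. We use Wu's unknowns $\chi=(I-\cH)(ih)$ and $\lambda=(I-\cH)\psi$, her cubic equation for $\chi$, and her basic energy identity \cite{Wu09}. Wu's coordinate is defined through the Riemann map. We replace it by the explicit function
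\[
\alpha=x-\Re\chi .
\]
The transport velocity, the coefficient of the pressure term and the source terms are then all expressed through integrals
\begin{equation}\label{model}
\int\frac{f_1(\alpha)-f_1(\beta)}{\alpha-\beta}\cdots\frac{f_m(\alpha)-f_m(\beta)}{\alpha-\beta}\,f_0(\beta)\,d\beta,\qquad m\ge2 .
\end{equation}
This choice of coordinate and the resulting formulas \eqref{coef} are the main new point of the proof.

\subsubsection{The energy estimate}
Since $m\ge2$, the integrals \eqref{model} converge absolutely and are bounded in $L^\infty$ with no logarithmic loss. They see $f_1,\dots,f_m$ only through differences, and a function in $\dot H^p$ has differences in $L^2$. The low frequency difficulty therefore does not arise, and $S$ can be treated like $\p_\alpha^7$. No correction to the energy is needed.

\subsubsection{The decay estimate}
We follow the usual scheme of correcting the phase of the Fourier profile \cite{HN,IP}. At large times the solution is locally a plane wave, and we evaluate \eqref{model} on plane waves. Similar evaluations appear in Totz--Wu \cite{TW} and in the localization lemmas of \cite{SW}. In our coordinate only the transport term survives, so the logarithmic phase comes from the Stokes drift. All errors are measured in $L^2$, and uniform bounds follow by interpolation.

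\subsection{Outline}
Section \ref{sec:prelim} contains the multilinear lemma, the equations in the new coordinate, and the reduction of Theorem \ref{main} to two propositions. These are proved in Sections \ref{sec:energy} and \ref{sec:disp}. Appendix \ref{app:data} treats the initial data, and Appendix \ref{app:limit} the passage from smooth to general data.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and the multilinear estimate}
A prime denotes a spatial derivative, $C^j$ is the space of functions with $j$ bounded derivatives, and $\|F\|_{L^5_1}=\|F\|_{L^5}+\|F'\|_{L^5}$. The symbol $\varphi_k$ of $P_k$ is real, even and supported in $I_k=\{2^{k-1}\le|\xi|\le2^{k+1}\}$. We write $k_+=\max(k,0)$, and $P_\pm$ for the projections to $\pm\xi>0$. In any spatial coordinate $\alpha$ we put $S=t\p_t+2\alpha\p_\alpha$. Define
\begin{gather*}
\|F\|_{\bH^\sigma}=\big\||\xi|^p\langle\xi\rangle^{\sigma-p}\widehat F\big\|_{L^2},\\
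\|F\|_{E^\sigma}=\|F\|_{H^{7+\sigma}}+\|SF\|_{H^\sigma},\qquad 
\|F\|_{\bE^\sigma}=\|F\|_{\bH^{7+\sigma}}+\|SF\|_{\bH^\sigma}.
\end{gather*}
Thus $\bH^\sigma=H^{\sigma,p}$ for $\sigma\ge p$, and $\|F'\|_{E^{\sigma-1}}\lesssim\|F\|_{\bE^\sigma}\lesssim\|F\|_{E^\sigma}$. We use the standard product estimates (see \cite[Chapter 2]{BCD})
\begin{align}
\|\p^jF\,\p^lG\|_{H^\sigma}&\lesssim\|F\|_{L^\infty}\|G\|_{H^{\sigma+j+l}}+\|G\|_{L^\infty}\|F\|_{H^{\sigma+j+l}},&&\sigma\ge0,\label{moser}\\
\|FG\|_{H^\sigma}&\lesssim\|F\|_{C^1}\|G\|_{H^\sigma},&&0\le\sigma\le1.\label{mult}
\end{align}
Let $\cH_0=P_--P_+$. Calder\'on's theorem \cite{Cal} states that $\|[F,\cH_0]G'\|_{L^2}\lesssim\|F'\|_{L^\infty}\|G\|_{L^2}$.

Put $Q_sF(\alpha)=(F(\alpha)-F(\alpha-s))/s$ and
\[
B=B(f_1,\dots,f_m;f_0)=\int_\R Q_sf_1\cdots Q_sf_m\;f_0(\cdot-s)\,ds .
\]

\begin{lemma}\label{lem:multi}
Let $m\ge2$. Put $c_j=\|f_j\|_{C^2}$ and $n_j^\sigma=\|f_j\|_{\bH^\sigma}$ for $j\ge1$, and put $c_0=\|f_0\|_{C^1}$ and $n_0^\sigma=\|f_0\|_{H^{\sigma-1}}$. Then
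\begin{enumerate}
\item[(a)] $\|B\|_{C^1}\le C^m\prod_jc_j$;
\item[(b)] $\|B\|_{H^\sigma}\le C^mn_j^\sigma\prod_{i\ne j}c_i$ for each $j$, if $0\le\sigma\le1$;
\item[(c)] $\|B\|_{H^\sigma}\le C^m\sum_jn_j^\sigma\prod_{i\ne j}c_i$, if $1\le\sigma\le8$.
\end{enumerate}
Consequently, for $0\le\sigma\le1$,
\begin{equation}\label{multi}
\|B\|_{E^\sigma}\le C^m\Big(\|f_0\|_{E^{\sigma-1}}\prod_{i\ne0}c_i+\sum_{j\ge1}\|f_j\|_{\bE^\sigma}\prod_{i\ne j}c_i\Big).
\end{equation}
If $f_0\equiv1$, the terms containing a Sobolev norm of $f_0$ are omitted. For $m=1$ the same statements hold with $c_0=\|f_0\|_{L^5_1}$, and with $\|B\|_{L^5_1}$ on the left of \textup{(a)}.
\end{lemma}

\begin{proof}
Normalize $c_j=1$. The formula $Q_sF=\int_0^1F'(\cdot-\theta s)\,d\theta$ and Plancherel's theorem give
\begin{gather*}
|Q_sF|+|\p_sQ_sF|+|Q_sF'|\lesssim\js^{-1}\|F\|_{C^2},\\
\|sQ_sF\|_{L^2}\lesssim\js^p\|F\|_{\bH^0},\qquad \|Q_sF\|_{L^2}\lesssim\js^{p-1}\|F\|_{\bH^1}.
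\end{gather*}
Let $m\ge2$. The first line proves (a).

Consider (b) with $\sigma=0$ and $j=1$. We have $B=\int Q_sf_1\,k(\alpha,s)\,ds$ with $|k|+|\p_sk|\le C^m\js^{-1}$. The region $|s|>1$ is controlled by Minkowski's inequality, since $|s|^{p-2}$ is integrable there. So is the error made by replacing $k(\alpha,s)$ with $k(\alpha,0)$ on $|s|<1$. What remains is $k(\alpha,0)$ times a Fourier multiplier applied to $f_1$, with symbol $i\int_{-1}^1s^{-1}\sin(s\xi)\,ds=O(\min(1,|\xi|))$. For $j=0$, write $f_0=F+G'$ with $\|F\|_{L^2}+\|G\|_{L^2}\lesssim n_0^0$, and integrate by parts in $s$ in the term with $G'$. The kernel $\prod_jQ_sf_j$ and its $s$-derivative are at most $C^m\js^{-2}$, which suffices.

For $\sigma=1$, differentiate $B$. When the derivative falls on the distinguished entry, use the case $\sigma=0$. The other terms converge absolutely in $L^2$ by the bounds above. Interpolation completes (b).

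Now let $m=1$, so that $B=\pi i[f_1,\cH_0]f_0$. Statement (a) holds because $\cH_0$ is bounded on $L^5$. For $j=1$, (b) follows from H\"older's inequality and the embeddings $\bH^0\subset L^2+L^{10/3}$, $\bH^1\subset L^{10/3}$ and $L^5_1\subset L^\infty$. For $j=0$ it follows from Calder\'on's theorem. In both cases we treat $\sigma=0,1$ and interpolate.

For (c) we use Meyer's telescoping argument \cite{Meyer}. Let $B_n$ be $B$ with $P_{\le n}$ applied to every nonconstant entry, and let $B_{-1}=0$. For $n\ge0$, the difference $B_n-B_{n-1}$ is a sum of at most $m+1$ terms. In each of them one entry is $P_nf_j$ (or $P_{\le0}f_j$ if $n=0$), and the others are low frequency truncations. Apply (b) with $\sigma=0$ to that entry. Since $B_n-B_{n-1}$ has spectrum in $|\xi|\le(m+1)2^{n+1}$ and $\sigma>0$,
\[
\|B\|_{H^\sigma}^2\lesssim m^{2\sigma}\sum_{n\ge0}2^{2n\sigma}\|B_n-B_{n-1}\|_{L^2}^2\le C^m\sum_j(n_j^\sigma)^2 .
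\]
Finally, by scaling, $SB$ equals $2(1-m)B$ plus the sum of the terms in which $S$ falls on one entry. Hence (b) and (c) imply \eqref{multi}.
\end{proof}

We also need to change variables.

\begin{lemma}\label{lem:comp}
Let $\tau$ be real, with $\|\tau'\|_{L^\infty}\le\frac12$. Put $X=\mathrm{id}+\tau$ and $M=(1+\|\tau'\|_{H^7})^C$. The maps $F\mapsto F\circ X^{\pm1}$ have norm $O(M)$ on $H^\sigma$ for $0\le\sigma\le8$, and on $H^{\sigma,p}$ and $H^{\sigma,p+1/2}$ for $1\le\sigma\le8$. Moreover,
\[
\|S(F\circ X)-(SF)\circ X\|_{H^1}\lesssim M\|F'\|_{H^1}\|\tau\|_{\bE^1}.
\]
\end{lemma}

\begin{proof}
Boundedness on $L^2$ and $\dot H^1$ is a change of variables, and boundedness on $H^8$ follows from the chain rule and \eqref{moser}. Interpolation gives the intermediate spaces. The last difference equals $(F'\circ X)(S-2)\tau$, and $\bH^1\subset L^\infty$.
\end{proof}

\subsection{The good unknowns and the good coordinate}\label{sec:good}
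Call a solution \emph{regular} if $h$, $\psi$, $Sh$ and $S\psi$ are smooth in time with values in $H^\infty$. Until Appendix \ref{app:limit}, all solutions are regular.

For the moment let $z=x+iy=\alpha+w(t,\alpha)$ be any parametrization of the surface with $w\in H^\infty$ and $w'$ small. Let $v$ be the complex velocity and $\phi$ the potential on the surface, and let $D=\p_t+b\p_\alpha$ be the material derivative. The pressure gradient is normal to the surface, so there is a real vector field $\cA=A\p_\alpha$ such that
\begin{equation}\label{euler}
Dz=v,\qquad Dv+i=i\cA z,\qquad d\phi=\Re(\bar v\,dz),\qquad D\phi=\tfrac12|v|^2-y .
\end{equation}
The last equation is Bernoulli's law. Put $L=D^2-i\cA$, and define $\mu$ by $[D,\cA]=\mu\cA$, that is, $\mu A=DA-Ab'$. Then \eqref{euler} gives
\begin{equation}\label{Lz}
Lz=-i,\qquad L\bar z=2D\bar v-i,\qquad Lv=\mu(Dv+i).
\end{equation}

Write $\Delta F=F(\alpha)-F(\beta)$. Integrals are taken in $\beta$, as principal values when necessary. The operator
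\[
\cH F=\frac1{\pi i}\int\frac{F(\beta)}{\Delta z}\,dz
\]
satisfies $\cH1=0$, and it fixes the traces of decaying holomorphic functions in the fluid. Comparing it with $\cH_0$ and integrating by parts, we find
\begin{equation}\label{T}
(I-\cH)F=2P_+F+TF,\qquad TF=\frac i\pi\int\log\Big(1+\frac{\Delta w}{\Delta\alpha}\Big)\,dF .
\end{equation}
Since $\bar v$ is holomorphic, $\cH\bar v=\bar v$ and $\cH\bar v^2=\bar v^2$. These identities and Cauchy's theorem give
\begin{equation}\label{cauchy}
\frac1{\pi i}\int\frac{\Delta v}{\Delta\bar z}\,d\bar z=v,\qquad
\int\frac{\Delta v}{\Delta\bar z}\,v(\beta)\,d\bar z=0,\qquad
\int\Big(\frac{\Delta v}{\Delta\bar z}\Big)^2d\bar z=0 .
\end{equation}

Each vector field $\Gamma\in\{D,\cA,\p_\alpha\}$ obeys the Leibniz rule
\begin{equation}\label{leib}
\Gamma\int k(\Delta f_1,\dots,\Delta f_m)\,df_0=\sum_j\int\p_jk\;\Delta\Gamma f_j\,df_0+\int k\,d\Gamma f_0 ,
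\end{equation}
because the two sides differ by the integral of a $\beta$-derivative. Applied to $\cH F=-\frac1{\pi i}\int\frac{\Delta F}{\Delta z}dz$, it gives
\begin{equation}\label{comm}
[\Gamma,\cH]F=\frac1{\pi i}\int\frac{\Delta\Gamma z}{\Delta z}\,dF,\qquad\text{and in particular}\qquad(\cH F)'=\frac{z'}{\pi i}\int\frac{dF}{\Delta z}.
\end{equation}

Define $\chi=(I-\cH)(iy)$, $\lambda=(I-\cH)\phi$, and
\[
r=\frac1\pi\int\frac{\Delta v\,\Delta y}{|\Delta z|^2}\,d\bar z,\qquad
K=\frac1\pi\int\frac{\Delta v\,\Delta y}{|\Delta z|^2}\,v(\beta)\,d\bar z,\qquad
g=\frac2\pi\int\frac{(\Delta v)^2\Delta x\,\Delta y}{|\Delta z|^4}\,d\bar z .
\]
As functions on the surface, these do not depend on the parametrization. The next lemma is a form of Wu's identities \cite{Wu09}. We include the proof.

\begin{lemma}\label{lem:wu}
We have
\begin{equation}\label{wu}
D\chi=v-r,\qquad \lambda'=z'D\chi-v\chi',\qquad D\lambda=i\chi+K,\qquad L\chi=g .
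\end{equation}
\end{lemma}

\begin{proof}
We repeatedly use $\frac1{\Delta\bar z}-\frac1{\Delta z}=\frac{2i\Delta y}{|\Delta z|^2}$. Since $2iy=z-\bar z$ and $(I-\cH)\bar v=0$, \eqref{comm} gives
\[
D\chi=\frac12(I-\cH)v-\frac1{2\pi i}\int\frac{\Delta v}{\Delta z}\,d(z-\bar z)=\frac v2+\frac1{2\pi i}\int\frac{\Delta v}{\Delta z}\,d\bar z .
\]
By the first identity in \eqref{cauchy}, this equals $v-r$.

Next, $d\phi+iv(\alpha)\,dy=\frac12(\bar v(\beta)+v(\alpha))\,dz-\frac12\Delta v\,d\bar z$. Hence the second formula in \eqref{comm} gives
\[
\lambda'+v\chi'=\frac{z'}2(\bar v+v)-\frac{z'}2\cH\bar v+\frac{z'}{2\pi i}\int\frac{\Delta v}{\Delta z}\,d\bar z=z'D\chi .
\]

By Bernoulli's law and \eqref{comm},
\[
D\lambda=i\chi+\frac12(I-\cH)|v|^2-\frac1{2\pi i}\int\frac{\Delta v}{\Delta z}\big(\bar v(\beta)\,dz+v(\beta)\,d\bar z\big).
\]
The $dz$ integral cancels the second term, because $v\cH\bar v=|v|^2$. The $d\bar z$ integral contributes $K$, by the second identity in \eqref{cauchy}.

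Finally, apply $D+b'$ to the formula for $\lambda'$. Using $(D+b')F'=(DF)'$ and $Dv=iAz'-i$, we get
\[
K'=z'L\chi+vr'-v'r .
\]
On the other hand, $vr-K=\frac1{2\pi i}\int(\Delta v)^2\big(\frac1{\Delta\bar z}-\frac1{\Delta z}\big)d\bar z$. Differentiating in $\alpha$ and using the third identity in \eqref{cauchy}, we get $(vr-K)'=2v'r-z'g$. Comparing the two formulas gives $L\chi=g$.
\end{proof}

From now on, except in Appendix \ref{app:data}, the surface is parametrized by
\begin{equation}\label{coord}
\alpha=x-\Re\chi .
\end{equation}

\begin{lemma}\label{lem:coef}
In the coordinate \eqref{coord},
\begin{equation}\label{coef}
b=\Re r,\qquad A-1=\Im(Dr+g),\qquad \mu A=\Im(Lr+Dg),\qquad w=\chi+iq,
\end{equation}
where
\begin{equation}\label{q}
q=\frac1{2\pi}\int\Big(\frac{\Delta y}{\Delta\alpha}\Big)^2d\beta+\frac1\pi\Im\int\Big[\log\Big(1+\frac{\Delta w}{\Delta\alpha}\Big)-\frac{\Delta w}{\Delta\alpha}\Big]dy .
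\end{equation}
\end{lemma}

\begin{proof}
First, $b=D\alpha=\Re(v-D\chi)=\Re r$. Since $\cA z=1-iDv$ and $\cA\chi=-i(D^2\chi-g)$, we have $A=\cA\alpha=1+\Im(Dr+g)$. Therefore
\[
\mu A=DA-\cA b=\Im(D^2r+Dg-i\cA r).
\]
Finally, $\Re w=\Re\chi$, and $q=y-\Im\chi=-\Re Ty$ by \eqref{T}. Integrating by parts in the term of $Ty$ that is linear in $\Delta w$ gives \eqref{q}.
\end{proof}

The unknown that we use for the low frequencies and for the decay is
\begin{equation}\label{u}
u=\Im P_+\chi+i\Lambda\Re P_+\lambda=y+i\Lambda\phi+\Re P_+Ty+i\Lambda\Re P_+T\phi .
\end{equation}
It determines the positive frequencies of $\chi$ and $\lambda$:
\begin{equation}\label{uinv}
P_+\chi=i\big(P_+u+\overline{P_-u}\big),\qquad \Lambda P_+\lambda=-i\big(P_+u-\overline{P_-u}\big).
\end{equation}

\subsection{The bootstrap assumption and proof of the main theorem}\label{sec:boot}
We use the following standard facts of the local theory. The Taylor sign condition is automatic in infinite depth \cite{Wu97}.
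\begin{enumerate}
\item[(L1)] Data in $H^\infty$ give a unique maximal solution in $C^\infty([0,T^*);H^\infty)$. If $T^*<\infty$, then $\|(h,\psi)(t)\|_{H^8}$ is unbounded on $[0,T^*)$. See \cite{Wu97,ABZ}, and \cite[Theorem 1]{HIT} for continuation.
\item[(L2)] Let $s\ge3$. Within a family of solutions bounded in $C([0,T];H^{s+2})$, the distance in $C([0,T];H^s)$ is at most a constant times the distance of the data in $H^{s+2}$. See \cite[Section 5]{ABZ}.
\item[(L3)] A solution with $h,\psi\in C([0,T];\mathcal C_0)$ and $h_x,\psi_x\in C([0,T];H^6)$ is determined by its data. See \cite{Wu97} and \cite[Theorem 1]{HIT}, neither of which assumes finite energy.
\end{enumerate}

We fix a small absolute constant $\eta>0$, then $\delta>0$ small in terms of $\eta$ and $p_0$, and finally $\eps_0$. Put $\eps_1=\eps_0^{2/3}$. Implicit constants may depend on $\eta$ and $\delta$. In exponents, $C$ denotes an absolute constant and $c$ a positive constant depending only on $\eta$; both may change from line to line. Define
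\[
\cE=\|w\|_{\bE^1}+\|v\|_{E^{1/2}}+\|(Dv,\mu)\|_{E^0},\qquad 
\cX=\|w\|_{C^3}+\|(v,Dv,\mu)\|_{C^2}.
\]
For a regular solution these are finite and continuous in $t$, as long as \eqref{coord} is a coordinate. In Appendix \ref{app:data} we show that it is one at $t=0$, and that \eqref{data} implies
\begin{equation}\label{init}
\cE(0)+\cX(0)+\|(u,Su)(0)\|_{\dot H^p}\lesssim\eps_0 .
\end{equation}
Our bootstrap assumption is
\begin{equation}\label{boot}
\cE(t)\le\eps_1\jt^\delta,\qquad \cX(t)\le\eps_1\jt^{-1/2},\qquad t\in[0,T].
\end{equation}

\begin{proposition}\label{prop:energy}
Assume \eqref{data} and \eqref{boot}. Then $\cE(t)\lesssim\eps_0\jt^\delta$ and \eqref{growth} hold on $[0,T]$.
\end{proposition}

\begin{proposition}\label{prop:decay}
Assume \eqref{data} and \eqref{boot}. Then $\cX(t)\lesssim\eps_0\jt^{-1/2}$ and \eqref{decay} hold on $[0,T]$. If \eqref{boot} holds for all times, then so do \eqref{scat1} and \eqref{scat2}.
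\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $h_0$, $\psi_0$, $x\p_xh_0$ and $x\p_x\psi_0$ lie in $H^\infty$. Apply (L2) to the rescaled solutions $(\ell^{-2}h,\ell^{-3}\psi)(\ell t,\ell^2x)$ and let $\ell\to1$. This shows that $(Sh,S\psi)$ is locally bounded in time with values in $H^\infty$. The pair $((S-2)h,(S-3)\psi)$ solves the linearized equation, so it is also smooth in time. Thus the solution is regular.

The two propositions improve \eqref{boot}, and they keep $\p_\alpha x=1+\Re w'$ close to $1$. By \eqref{init} and continuity, \eqref{boot} holds on $[0,T^*)$. By \eqref{ww}, $\|h_t\|_{L^2}+\|\psi_t+h\|_{L^2}\lesssim\cE$. Together with \eqref{growth}, this bounds $\|(h,\psi)\|_{H^8}$ on bounded intervals, so $T^*=\infty$ by (L1).

General data are treated by approximation in Appendix \ref{app:limit}. Uniqueness is (L3).
\end{proof}

\section{Energy estimate}\label{sec:energy}

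We assume \eqref{boot} throughout, and write $\chi_1=D\chi$ and $\chi_2=D^2\chi$.

\subsection{Bounds for the coefficients}
For $\sigma\in\{0,\frac12\}$ we write $F\in\cO_n^\sigma$ if
\[
\|F\|_{C^1}\lesssim\eps_1^n\jt^{-n/2},\qquad \|F\|_{E^\sigma}\lesssim\eps_1^n\jt^{-(n-1)/2+\delta},
\]
and we abbreviate $\cO_n=\cO_n^0$. By \eqref{moser} and \eqref{mult}, $\cO_n^\sigma\cO_l^\sigma\subset\cO_{n+l}^\sigma$.

We call $F$ \emph{negligible} if
\[
\|F\|_{H^7}\lesssim\eps_0\jt^{-6/25},\qquad \sup_k\|P_kF\|_{L^\infty}\lesssim\eps_0\jt^{-3/4}.
\]
Elements of $\cO_2$ are negligible, and $P_\pm$ preserve negligibility. Bernstein's inequality gives $\|P_kF\|_{L^\infty}\lesssim2^{k/2-7k_+}\|F\|_{H^7}$. Taking a geometric mean of the two resulting bounds, with weights $\frac{12}{25}$ and $\frac{13}{25}$, we find
\begin{equation}\label{negl}
\|F\|_{C^3}\lesssim\|F\|_{W^{N_2}}\lesssim\eps_0\jt^{-\frac12-\frac1{200}}\qquad\text{for negligible }F.
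\end{equation}

\begin{lemma}\label{lem:orders}
We have
\begin{gather*}
v,\chi_1\in\cO_1^{1/2},\qquad w',\chi',\chi_2,\lambda',\phi'\in\cO_1,\qquad r,b\in\cO_2^{1/2},\\
q,\ q',\ Dr,\ A-1,\ \mu,\ v-\lambda',\ Dv-iw'\in\cO_2,\qquad g,\ Dg,\ K\in\cO_3 .
\end{gather*}
Moreover $Ty$, $T\bar v$ and $\Lambda T\phi$ are negligible, and
\begin{equation}\label{Tbound}
\|Ty\|_{E^1}+\|T\phi\|_{E^1}+\|T\bar v\|_{E^{1/2}}\lesssim\eps_1^2\jt^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Call \emph{admissible} any linear combination of $w$, $w'$, $v$, $Dv$, $\mu(Dv+i)$ and their conjugates. By \eqref{boot}, an admissible function is $O(\eps_1\jt^{-1/2})$ in $C^2$ and $O(\eps_1\jt^\delta)$ in $\bE^0$. For $w$ and $v$ the latter bound also holds in $\bE^{1/2}$.

In the integrals defining $r$, $K$, $g$ and $q$, substitute $z=\alpha+w$ and expand in powers of $\Delta w/\Delta\alpha$ and its conjugate. We obtain series of terms $B(f_1,\dots,f_m;f_0)$ with $m\ge2$ and with coefficients of size at most $C^m$. The entries $f_1,\dots,f_m$ are admissible. The entry $f_0$ is $1$, the derivative of an admissible function, $v$, or $v\bar w'$.

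The same is true of $q'$, $Dr$, $Dg$ and $Lr$. For the first three, use \eqref{leib}. For $Lr$, \eqref{leib} shows that either two factors $D$ fall on different entries, or the whole operator $L$ falls on one entry. In the second case \eqref{Lz} applies, and its constants disappear under $\Delta$ and $d$.

Every term has at least two nonconstant entries, and at least three in the case of $g$, $Dg$ and $K$. The terms of $r$ involve only $w$ and $v$. Lemma \ref{lem:multi} and the smallness of $\eps_1$ now give $r\in\cO_2^{1/2}$, $q,q',Dr,Lr\in\cO_2$ and $g,Dg,K\in\cO_3$. The other memberships follow from \eqref{euler}, \eqref{wu}, \eqref{coef} and the product rule. For $\mu$, write $\mu=\mu A-\mu(A-1)$ and note that $\mu\in\cO_1$ by \eqref{boot}.

For $F\in\{y,\phi,\bar v\}$, expand the logarithm in $TF$. The first term is $\frac i\pi B(w;F')$, and
\[
\|F'\|_{L^5_1}\lesssim\|F'\|_{H^1}^{2/5}\|F'\|_{C^1}^{3/5}\lesssim\eps_1\jt^{-3/10+\delta}.
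\]
The other terms have $m\ge2$. Hence \eqref{multi} gives \eqref{Tbound}. Part (a) of Lemma \ref{lem:multi} bounds $TF$ by $\eps_1^2\jt^{-4/5+\delta}$ in $L^5_1+C^1$. By Bernstein's inequality, the same quantity bounds $P_kTF$ and $P_k\Lambda TF$ in $L^\infty$, uniformly in $k$.
\end{proof}

By \eqref{T} and $\cH\bar v=\bar v$, we have $P_-\chi=iP_-Ty$ and $P_-v=-\frac12\overline{T\bar v}$. Thus
\begin{equation}\label{wv}
w=P_+\chi+iP_-Ty+iq,\qquad v=P_+\lambda'+P_+(v-\lambda')-\tfrac12\overline{T\bar v}.
\end{equation}
In each formula the last two terms are negligible. They are also $O(\eps_1^2)$ in $E^1$ for $w$, and in $E^0$ for $v$.

\subsection{The high frequencies}

\begin{lemma}\label{lem:high}
We have $\|\chi_2\|_{E^0}+\|(\chi_1,\p^7\chi_1,S\chi_1)\|_{\dot H^{1/2}}\lesssim\eps_0\jt^\delta$.
\end{lemma}

\begin{proof}
Suppose that
\begin{equation}\label{lin}
D\rho_1=\rho_2+R_1,\qquad D\rho_2=iA\rho_1'+R_2,
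\end{equation}
and let $E=\int\big(A^{-1}|\rho_2|^2-i\rho_1'\bar\rho_1\big)d\alpha$. Since $\p_tA^{-1}+(bA^{-1})'=-\mu A^{-1}$ and $b$ is real,
\begin{equation}\label{dE}
\frac{dE}{dt}=\int\Big(\frac{2\Re(\bar\rho_2R_2)-\mu|\rho_2|^2}{A}+2\Im(\rho_1'\bar R_1)\Big)d\alpha .
\end{equation}

Applying $D$ to $\chi_2=iA\chi'+g$, we see that $(\chi_1,\chi_2)$ solves \eqref{lin} with $R_1=0$ and
\[
R_2=R:=i\mu A\chi'+Dg\in\cO_3 .
\]
The pair $(\p^7\chi_1,\p^7\chi_2)$ solves \eqref{lin} with
\[
R_1=-[\p^7,b]\chi_1',\qquad R_2=\p^7R+i[\p^7,A]\chi_1'-[\p^7,b]\chi_2' .
\]
Since $DS=(S+1)D-(Sb-b)\p_\alpha$, the pair $(S\chi_1,(S+1)\chi_2)$ solves it with
\[
R_1=-(Sb-b)\chi_1',\qquad R_2=(S+2)R+i(SA)\chi_1'-(Sb-b)\chi_2' .
\]
In all three cases,
\[
\|R_1\|_{H^{1/2}}+\|R_2\|_{L^2}\lesssim\eps_1^3\jt^{-1+\delta}.
\]
For $\p^7$, this follows from Lemma \ref{lem:orders} and from \eqref{moser}, applied to the products $\p^jb'\,\p^{6-j}\chi_l'$ and $\p^jA'\,\p^{6-j}\chi_1'$. For $S$, use \eqref{mult} and the bound $\|\chi_1\|_{C^2}\lesssim\eps_1\jt^{-1/2}$, which holds because $\chi_1-v$ is negligible.

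Hence $|dE/dt|\lesssim\eps_1^4\jt^{-1+2\delta}$, and by \eqref{init} we get $E\lesssim\eps_0^2\jt^{2\delta}$. Now
\[
-i\int\rho_1'\bar\rho_1\,d\alpha=\|\rho_1\|_{\dot H^{1/2}}^2-2\|P_-\rho_1\|_{\dot H^{1/2}}^2 .
\]
The last term is $O(\eps_1^4)$, because $P_-\chi_1=-\frac12\overline{T\bar v}-P_-r$ is $O(\eps_1^2)$ in $E^{1/2}$. The lemma follows.
\end{proof}

\subsection{The low frequencies}
By \eqref{wu} and \eqref{coef},
\[
\chi_t=\lambda'+F_1,\qquad\lambda_t=i\chi+F_2,
\]
where
\begin{equation}\label{F}
F_1=i\chi'\Im r-iq'\chi_1,\qquad F_2=K-b\lambda' .
\end{equation}
Both $F_1$ and $F_2$ lie in $\cO_3$. Consequently
\begin{equation}\label{ueq}
(\p_t+i\Lambda)u=N:=\Im P_+F_1+i\Lambda\Re P_+F_2,\qquad \|N\|_{E^{-1/2}}\lesssim\eps_1^3\jt^{-1+\delta}.
\end{equation}
Also $(\p_t+i\Lambda)Su=(S+1)N$. Since $P_{\le0}$ maps $H^{-1/2}$ into $\dot H^p$, Duhamel's formula and \eqref{init} give
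\begin{equation}\label{low}
\|P_{\le0}u\|_{\dot H^p}+\|P_{\le0}Su\|_{\dot H^p}\lesssim\eps_0\jt^\delta .
\end{equation}

\subsection{Proof of Proposition \ref{prop:energy}}
We have $\chi_2-i\chi'\in\cO_3$, $w'=\chi'+iq'$, $Dv-iw'\in\cO_2$ and $\mu\in\cO_2$. So Lemma \ref{lem:high} bounds $w'$, $Dv$ and $\mu$ in $E^0$ by $C\eps_0\jt^\delta$. It also bounds the frequencies $|\xi|\gtrsim1$ of $v=\chi_1+r$ and of $Sv$. The low frequencies of $w$, $Sw$, $v$ and $Sv$ are bounded by \eqref{wv}, \eqref{uinv} and \eqref{low}. Therefore $\cE\lesssim\eps_0\jt^\delta$.

It follows that $\phi'=\Re(\bar vz')$ and $\lambda'$ are $O(\eps_0\jt^\delta)$ in $E^0$. The function $\phi$ is real and $2P_+\phi=\lambda-T\phi$. Hence \eqref{uinv}, \eqref{low} and \eqref{Tbound} give
\begin{equation}\label{ubound}
\|\phi\|_{H^{8,p+1/2}}+\|S\phi\|_{H^{1,p+1/2}}+\|u\|_{H^{15/2,p}}+\|Su\|_{\dot H^p}\lesssim\eps_0\jt^\delta .
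\end{equation}
Finally, $y=h\circ X$ and $\phi=\psi\circ X$, where $X=\mathrm{id}+\tau$ and $\tau=\Re w$. Lemma \ref{lem:comp} bounds the left side of \eqref{growth} by $C\eps_0\jt^{C\delta}$. We choose $C\delta\le p_0$. \qed

\section{Improved dispersion estimate}\label{sec:disp}

\subsection{Reduction to the profile}
We regard $f$ and $u$ as functions on the same real line.

\begin{lemma}\label{lem:fu}
The difference $f-u$ is negligible.
\end{lemma}

\begin{proof}
By \eqref{u} and Lemma \ref{lem:orders}, it suffices to consider $y-h$ and $\Lambda(\phi-\psi)$. For $F\in\{h,\psi\}$ we have
\[
F\circ X-F=\tau\int_0^1F'\circ(\mathrm{id}+\theta\tau)\,d\theta,\qquad \|F'\|_{C^1}\lesssim\cX .
\]
This is $O(\eps_1^2\jt^{-1})$ in $C^1$. By Lemma \ref{lem:comp} and Moser's product estimate it is $O(\eps_1^2\jt^{-1/2+C\delta})$ in $H^7$. It is also $O(\eps_0\jt^{C\delta})$ in $\dot H^8$, and hence $O(\eps_0\jt^{-1/4+C\delta})$ in $H^{15/2}$.
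\end{proof}

By Lemma \ref{lem:fu}, \eqref{wv}, \eqref{uinv} and \eqref{negl}, and since $\mu$ and $Dv-iw'$ are negligible, the first assertion of Proposition \ref{prop:decay} reduces to
\begin{equation}\label{goal}
\|u\|_{W^{N_2}}\lesssim\eps_0\jt^{-1/2}.
\end{equation}
For $t\le1$ this follows from \eqref{ubound}, so let $t\ge1$.

Define the profile $a=e^{it|\xi|^{1/2}}\widehat u$. Then $\p_ta=e^{it|\xi|^{1/2}}\widehat N$ and $2\xi\p_\xi a=e^{it|\xi|^{1/2}}(t\widehat N-\widehat{Su}-2\widehat u)$. By \eqref{ueq} and \eqref{ubound},
\begin{equation}\label{aL2}
2^{7k_+}\|a\|_{L^2(I_k)}+\|\xi\p_\xi a\|_{L^2(I_k)}\lesssim\eps_0t^\delta2^{-k/5}.
\end{equation}
Therefore
\[
\|\mathcal F^{-1}(\varphi_ka)\|_{L^1}\lesssim\|\varphi_ka\|_{L^2}^{1/2}\|\p_\xi(\varphi_ka)\|_{L^2}^{1/2}\lesssim\eps_0t^\delta2^{-7k/10-7k_+/2}.
\]
By van der Corput's lemma, $\|e^{-it\Lambda}P_k\|_{L^1\to L^\infty}\lesssim t^{-1/2}2^{3k/4}$. With the weight $\varpi=|\xi|^{3/4}\langle\xi\rangle^{N_2}$ we obtain
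\begin{equation}\label{rough}
t^{1/2}(1+2^{N_2k})\|P_ku\|_{L^\infty}+\|\varpi a\|_{L^\infty(I_k)}\lesssim\eps_0t^\delta2^{-|k|/20}.
\end{equation}
It remains to remove the factor $t^\delta$. The frequencies with $|k|>\eta\log_2t$ already gain a power of $t$. We put $\zeta_t=\sum_{|k|\le\eta\log_2t}\varphi_k$.

\subsection{Approximation by plane waves}
For $\alpha\ne0$ let $\kappa=t^2/(4\alpha^2)$ and $\xi_*=\kappa\sgn\alpha$. Define
\[
\cM_tF(\alpha)=\sqrt{\frac2{\pi t}}\;\kappa^{3/4}e^{\frac{i\pi}4-\frac{it^2}{4|\alpha|}}F(\xi_*),\qquad 
\cR_tF=e^{-it\Lambda}\mathcal F^{-1}F-\cM_tF .
\]
A change of variables shows that $\|\cM_tF\|_{L^2}=\|\mathcal F^{-1}F\|_{L^2}$.

\begin{lemma}\label{lem:sp}
If $F$ is supported in $\{\frac12t^{-\eta}\le|\xi|\le2t^\eta\}$, then
\[
\|\cR_tF\|_{L^\infty}\lesssim t^{-3/5+C\eta}\|F\|_{H^1},\qquad \|\cR_tF\|_{L^2}\lesssim t^{-1/20+C\eta}\|F\|_{H^1}.
\]
\end{lemma}

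\begin{proof}
A dyadic decomposition and rescaling cost a factor $t^{C\eta}$, so we may assume that $F$ is supported in $I_0$. Choose $\theta\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ on $I_0$, and write $F=\int\theta(\xi)e^{-i\beta\xi}\,\mathcal F^{-1}F(\beta)\,d\beta$.

The function $\cR_t(\theta e^{-i\beta\xi})$ is $O(t^{-1/2})$ by van der Corput's lemma. It is also $O(t^{-1}\langle\beta\rangle^2)$ by stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Hor}. Hence it is $O(t^{-3/5}\langle\beta\rangle^{2/5})$. Since $\langle\beta\rangle^{-3/5}\in L^2$, the first bound follows from the Cauchy--Schwarz inequality.

The two terms of $\cR_tF$ have equal $L^2$ norms. Therefore
\[
\|\cR_tF\|_{L^2}^2\le2\|\cM_tF\|_{L^1}\|\cR_tF\|_{L^\infty}\lesssim t^{1/2-3/5}\|F\|_{H^1}^2. \qedhere
\]
\end{proof}

Let $U=\cM_ta$. Let $m(\xi)$ be $|\xi|^\sigma$ times the indicator function of $\pm\xi>0$, where $0\le\sigma\le3$. We claim that, uniformly in $\alpha$ and $s$,
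\begin{equation}\label{local}
\big|(m(-i\p)u)(\alpha-s)-m(\xi_*)e^{-is\xi_*}U(\alpha)\big|\lesssim\eps_0t^{-1/2-c}\js^{1/2}.
\end{equation}
The left side is $|\cR_t(me^{-is\xi}a)|$. By \eqref{rough}, $(1-\zeta_t)a$ contributes $O(\eps_0t^{-1/2+\delta-\eta/20})$. The contribution of $\zeta_ta$ is $O(\eps_0t^{-1/2+\delta})$ by \eqref{rough}, and it is $O(\eps_0t^{-3/5+C\eta}\js)$ by Lemma \ref{lem:sp}. The geometric mean of the last two bounds proves the claim.

Put $\nu=\kappa^{1/2}\sgn\alpha$. Let $Y=iU$ for $\alpha>0$ and $Y=i\bar U$ for $\alpha<0$. By \eqref{rough}, $\langle\kappa\rangle^3|Y|\lesssim\eps_0t^{-1/2+\delta}$. Combining \eqref{local} with \eqref{uinv}, \eqref{wv} and \eqref{negl}, we find for $j=0,1,2$ that
\begin{equation}\label{plane}
\p^j(w,v)(\alpha-s)=(i\kappa)^je^{-i\kappa s}(1,-i\nu)\,Y(\alpha)+O\big(\eps_0t^{-1/2-c}\js^{1/2}\big).
\end{equation}

\subsection{The cubic terms}

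\begin{lemma}\label{lem:cubic}
We have $\|F_1\|_{L^2}+\big\|F_2-i\kappa^2|Y|^2Y\big\|_{L^2}\lesssim\eps_0t^{-1-c}$.
\end{lemma}

\begin{proof}
The leading terms in the expansions of $r$, $q'$ and $K$ are
\[
\tfrac1\pi B(v,y;1),\qquad \tfrac1\pi B(y,y';1),\qquad \tfrac1\pi B(v,y;v),
\]
and the remainders lie in $\cO_3$, $\cO_3$ and $\cO_4$ respectively. Put $e_s=1-e^{-i\kappa s}$. By \eqref{plane},
\[
Q_s(w,w',v)=\frac{e_s}s\,(1,i\kappa,-i\nu)\,Y+O\big(\eps_0t^{-1/2-c}\js^{-1/2}\big).
\]
For $|s|\le1$ we have used $Q_sF=\int_0^1F'(\cdot-\theta s)\,d\theta$. The left side and the main term are both $O(\eps_1t^{-1/2+\delta}\js^{-1})$. We may therefore substitute the plane waves into the three integrals one entry at a time, and each error has the integrable weight $\js^{-3/2}$.

By Cauchy's theorem and the identity $|e_s|^2e^{-i\kappa s}=-e_s^2$,
\[
\int\frac{e_s^2}{s^2}\,ds=\int\frac{e_s^2e^{-i\kappa s}}{s^2}\,ds=\int\frac{|e_s|^2e^{-i\kappa s}}{s^2}\,ds=0,\qquad\text{while}\qquad\int\frac{|e_s|^2}{s^2}\,ds=2\pi\kappa .
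\]
Since $y=\Im w$, the three leading terms become
\begin{align*}
\frac1\pi\int(-i\nu e_sY)\Im(e_sY)\,\frac{ds}{s^2}&=\nu\kappa|Y|^2,\\
\frac\kappa\pi\int\Im(e_sY)\Re(e_sY)\,\frac{ds}{s^2}&=0,\\
\frac1\pi\int(-i\nu Y)^2e_se^{-i\kappa s}\Im(e_sY)\,\frac{ds}{s^2}&=0 .
\end{align*}
Hence
\[
\big\|r-\nu\kappa|Y|^2\big\|_{L^\infty}+\|q'\|_{L^\infty}\lesssim\eps_0t^{-1-c},\qquad \|K\|_{L^\infty}\lesssim\eps_0t^{-3/2-c}.
\]
In particular $\Im r=O(\eps_0t^{-1-c})$. The bound for $F_1$ now follows from \eqref{F}, with $\chi'$ and $\chi_1$ placed in $L^2$.

Since $b=\Re r$ and $\lambda'-v\in\cO_2$, we also get
\[
\big\|F_2-i\kappa^2|Y|^2Y\big\|_{L^\infty}\lesssim\eps_0t^{-3/2-c}.
\]
The same function has $L^1$ norm at most a constant times
\[
\|v\|_{H^1}^2\|y\|_{C^1}+\|b\|_{L^2}\|\lambda'\|_{L^2}+\|\kappa^{1/2}U\|_{L^2}^2\|\kappa U\|_{L^\infty}\lesssim\eps_0t^{-1/2+3\delta},
\]
where the first term bounds $\|K\|_{L^1}$. Interpolation gives the $L^2$ bound.
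\end{proof}

We return to the Fourier side. Put
\[
a_3=\frac2{\pi t}|\xi|^{7/2}|a|^2a,\qquad n=e^{-it\Lambda}\mathcal F^{-1}a_3,
\]
so that $\cM_ta_3=\kappa^2|U|^2U$. By \eqref{aL2}, \eqref{rough} and \eqref{ueq},
\begin{gather*}
\|a_3\|_{L^2}+t\|\p_ta_3\|_{L^2}\lesssim\eps_0t^{-1+3\delta},\\
\|(1-\zeta_t)a_3\|_{L^2}\lesssim\eps_0t^{-1-c},\qquad\|\zeta_ta_3\|_{H^1}\lesssim\eps_0t^{-1+C\eta}.
\end{gather*}
By Lemma \ref{lem:sp}, $P_\pm n$ therefore equals $1_{\pm\alpha>0}\,\kappa^2|U|^2U$ up to $O(\eps_0t^{-1-c})$ in $L^2$. With the same accuracy, Lemma \ref{lem:cubic} gives $F_2=-P_+n-\overline{P_-n}$, and so $\Re P_+F_2=-\Re n$. Inserting this in \eqref{ueq} yields
\[
\p_ta=-\frac{i|\xi|^4}{\pi t}|a|^2a-\frac i2|\xi|^{1/2}e^{2it|\xi|^{1/2}}\,\overline{a_3(t,-\xi)}+\mathrm{Err},
\qquad\big\|\langle\xi\rangle^{-1/2}\mathrm{Err}\big\|_{L^2}\lesssim\eps_0t^{-1-c}.
\]

The second term oscillates in time. Up to $O(\eps_0t^{-2+3\delta})$ in $L^2$ it equals $-\p_t\tilde a$, where $\tilde a=\frac14e^{2it|\xi|^{1/2}}\overline{a_3(t,-\xi)}$. Define
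\[
\Theta(t,\xi)=\frac{|\xi|^4}\pi\int_1^t|a(s,\xi)|^2\frac{ds}s,\qquad \gamma=e^{i\Theta}a .
\]
Since $|\xi|^4|a|^2\lesssim t^{2\delta}$, the function $\p_t\big(e^{i\Theta}(a+\tilde a)\big)$ obeys the same bound as $\mathrm{Err}$. Also $\|\tilde a\|_{L^2}\lesssim\eps_0t^{-1+3\delta}$. Hence
\begin{equation}\label{cauchyL2}
\big\|\langle\xi\rangle^{-1/2}(\gamma(t')-\gamma(t))\big\|_{L^2}\lesssim\eps_0t^{-c},\qquad 1\le t\le t'\le\min(2t,T).
\end{equation}

\subsection{Proof of Proposition \ref{prop:decay}}
By \eqref{aL2} and \eqref{rough}, $\|\gamma\|_{H^1(I_k)}\lesssim\eps_0t^{C\delta}2^{C|k|}$. Interpolating with \eqref{cauchyL2}, we bound $\|\varpi(\gamma(t')-\gamma(t))\|_{L^\infty(I_k)}$ by $C\eps_0t^{-c}2^{C|k|}$. By \eqref{rough}, the same quantity is $O(\eps_0t^\delta2^{-|k|/20})$. A geometric mean, with a small weight on the first bound, gives
\begin{equation}\label{Z}
\|\varpi(\gamma(t')-\gamma(t))\|_{L^\infty(I_k)}\lesssim\eps_0t^{-c}2^{-|k|/40}.
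\end{equation}
Summing over dyadic times, we obtain $\|\varpi a(t)\|_{L^\infty(I_k)}\lesssim\eps_0 2^{-|k|/40}$ uniformly in $t$. For $|k|\le\eta\log_2t$, Lemma \ref{lem:sp} then gives
\[
(1+2^{N_2k})\|P_ku\|_{L^\infty}\lesssim\eps_0t^{-1/2}2^{-|k|/40}+\eps_0t^{-3/5+C\eta}.
\]
For the other $k$ we use \eqref{rough}. This proves \eqref{goal}.

Suppose now that \eqref{boot} holds for all times. By \eqref{Z}, $\gamma$ has a limit $\gamma_\infty$, and
\begin{equation}\label{limit}
\varpi|\gamma_\infty|+t^c\varpi|\gamma(t)-\gamma_\infty|\lesssim\eps_02^{-|k|/40}\qquad\text{on }I_k .
\end{equation}
Let $\vartheta=\mathcal G-\Theta$. By Lemma \ref{lem:fu} and the Cauchy--Schwarz inequality, $\|\p_t\vartheta\|_{L^1_\xi}\lesssim t^{-6/5}$. So there is a real function $\vartheta_\infty$ with $\|\vartheta-\vartheta_\infty\|_{L^1}\lesssim t^{-1/5}$. Put $\omega_\infty=e^{i\vartheta_\infty}\gamma_\infty$. Then
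\[
e^{i\mathcal G}\widehat f-e^{-it|\xi|^{1/2}}\omega_\infty=e^{i\mathcal G}(\widehat f-\widehat u)+e^{-it|\xi|^{1/2}}\Big[e^{i\vartheta}(\gamma-\gamma_\infty)+(e^{i\vartheta}-e^{i\vartheta_\infty})\gamma_\infty\Big].
\]
The weight in \eqref{scat1} is comparable to $|\xi|^{-1/2}\varpi$. The first term is handled by Lemma \ref{lem:fu}, and the second by \eqref{limit}. For the third, use H\"older's inequality: $|\xi|^{-1}|\varpi\gamma_\infty|^2$ is $O(\eps_0^2)$ in $L^{40/39}$, while $|e^{i\vartheta}-e^{i\vartheta_\infty}|^2$ is $O(t^{-1/200})$ in $L^{40}$. This proves \eqref{scat1} for $t\ge1$.

By \eqref{limit} there is also a real function $\Theta_\infty$ such that, uniformly in $\xi$,
\[
\Theta=\pi^{-1}|\xi|^4|\gamma_\infty|^2\log(1+t)+\Theta_\infty+O(t^{-c}).
\]
Lemma \ref{lem:fu} and \eqref{local} give $f=\cM_t(e^{-i\Theta}\gamma)+O(\eps_0t^{-1/2-c})$. Set
\[
f_\infty(x/t)=\sqrt{2/\pi}\;|\xi|^{3/4}e^{i\pi/4-i\Theta_\infty(\xi)}\gamma_\infty(\xi),\qquad \xi=\frac{t^2\sgn x}{4x^2}.
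\]
Then $\pi^{-1}|\xi|^4|\gamma_\infty|^2=|f_\infty|^2/(64|x/t|^5)$, and \eqref{scat2} follows for $t\ge1$.

For $t\le1$, all terms in \eqref{scat1} and \eqref{scat2} are $O(\eps_0)$. Any $p_1<\min(c,p_0)$ is admissible. \qed

\appendix

\section{The initial data}\label{app:data}

We prove \eqref{init}. At $t=0$ the field $S$ is purely spatial, and all the norms below are finite because the solution is regular. By Sobolev embedding, the norms $c_j$ in Lemma \ref{lem:multi} are controlled by the other norms in \eqref{multi}.

We first parametrize the surface by $x$, so that $w=ih_0$. By \eqref{data},
\[
\|h_0\|_{\bE^1}+\|(h_0',\psi_0')\|_{E^{1/2}}\lesssim\eps_0 .
\]
By \eqref{T} and \eqref{multi}, $\|\chi\|_{\bE^1}\lesssim\eps_0$. In particular \eqref{coord} is a coordinate. The velocity satisfies
\[
v=2P_+\Re v-P_+\bar v+\overline{P_+\bar v},\qquad \Re v=\psi_0'-h_0'\Im v,\qquad 2P_+\bar v=-T\bar v .
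\]
Hence $\|v\|_{E^{1/2}}\lesssim\eps_0+\eps_0\|v\|_{E^{1/2}}$, and so $\|v\|_{E^{1/2}}\lesssim\eps_0$.

We now pass to the coordinate \eqref{coord}, using Lemma \ref{lem:comp} with $\tau=-\Re\chi$. This gives
\[
\|w\|_{\bE^1}+\|v\|_{E^{1/2}}+\|\phi\|_{H^{8,p+1/2}}+\|S\phi\|_{H^{1,p+1/2}}\lesssim\eps_0 .
\]
The bound for $(u,Su)$ follows from \eqref{u} and \eqref{multi}.

By \eqref{euler} and \eqref{coef}, $Dv=iw'+i(1+w')\Im(Dr+g)$. In the expansion of $Dr$, each term that contains $Dv$ is linear in it and has another entry from $w$. Thus $\|Dv\|_{E^0}\lesssim\eps_0+\eps_0\|Dv\|_{E^0}$. The same argument, applied to $\mu=\Im(Lr+Dg)-\mu(A-1)$, gives $\|\mu\|_{E^0}\lesssim\eps_0+\eps_0\|\mu\|_{E^0}$. Therefore $\cE(0)\lesssim\eps_0$, and $\cX(0)\lesssim\cE(0)$ by Sobolev embedding.

\section{General data}\label{app:limit}

Let $(h_0,\psi_0)$ be as in Theorem \ref{main}, and put $(h_0^n,\psi_0^n)=\sum_{|k|\le n}P_k(h_0,\psi_0)$. These data satisfy \eqref{data} with $C\eps_0$ in place of $\eps_0$. They converge uniformly to $(h_0,\psi_0)$, because both functions lie in $\mathcal C_0$. By Section \ref{sec:boot} they generate global regular solutions, which satisfy \eqref{growth}--\eqref{scat2} uniformly in $n$.

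We use the variable $x$. On bounded time intervals, $h^n$ and $\psi^n$ are uniformly bounded. The functions $h^n_x$, $\psi^n_x$, $v^n$, $h^n_t$ and $\psi^n_t+h^n$ are bounded in $H^7$, and $v^n_t$ is bounded in $H^6$. Along a subsequence, $(h^n,\psi^n,v^n)$ therefore converges locally uniformly, together with two spatial derivatives.

The pointwise relations on the surface pass to the limit. So does $\cH\bar v^n=\bar v^n$, since the $L^2$ bound on $v^n$ makes the tails of the integrals uniformly small. The limit thus solves \eqref{ww} and belongs to the class in (L3). It satisfies \eqref{growth} and \eqref{decay} by lower semicontinuity.

Since $2x\p_xf^n=Sf^n-t\p_tf^n$, the functions $\widehat{f^n}(t)$ are bounded in $H^1(I_k)$ for each $k$, locally uniformly in $t$. Hence $\widehat{f^n}(t)\to\widehat f(t)$ and $\mathcal G^n(t)\to\mathcal G(t)$ locally uniformly in $\xi\neq0$. Taking for $\omega_\infty$ a weak limit point of $\omega_\infty^n$ in the weighted $L^2$ space, we obtain \eqref{scat1}.

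Finally, $f^n\to f$ pointwise. For each value of $x/t$, let $f_\infty(x/t)$ be a limit point of the bounded sequence $f^n_\infty(x/t)$. Then \eqref{scat2} passes to the limit along that ray. This completes the proof of Theorem \ref{main}.

\end{document}
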